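\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Sp}{\mathbb{S}^{n-1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Cx}{\mathbb{C}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\trdeg}{tr.deg}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[Universal optimality for polarization]{Large spherical codes are never universally optimal for polarization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On the circle, regular polygons of every size solve polarization problems for whole classes of potentials. We show that this does not happen on any higher-dimensional sphere. For each $n\ge3$, only finitely many $N$ admit an $N$-point code on $\Sp$ that is optimal for all absolutely monotone potentials, in either the min-max or the max-min polarization problem. The same holds in the projective spaces. For Riesz potentials we prove that, given a compact interval of exponents in $(n-1,\infty)$, every sufficiently large code is max-min optimal for only finitely many exponents in that interval. In each case optimality would produce a finely distributed set of points that all have the same distances to the code, and such a set would give the sphere a flat structure. The Riesz case also uses Ax's theorem on Schanuel's conjecture for functions.
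\end{abstract}

\maketitle

\section{Introduction}

By a \emph{spherical code} we mean a finite subset $C$ of the unit sphere $\Sp\subset\R^n$. A potential $h:[-1,1]\to(-\infty,+\infty]$ and a code $C$ determine
\[
U_h(x,C):=\sum_{y\in C}h(x\cdot y),\qquad
\mathcal Q_h(C):=\min_{x\in\Sp}U_h(x,C),\qquad
\mathcal R_h(C):=\max_{x\in\Sp}U_h(x,C).
\]
We say that $C$ is \emph{max-min optimal} for $h$ if no code of the same cardinality has a larger value of $\mathcal Q_h$. For bounded $h$, it is \emph{min-max optimal} if no such code has a smaller value of $\mathcal R_h$. The most studied case is the max-min problem for the \emph{Riesz potentials} $h_s(t):=(2-2t)^{-s/2}$, which tends to the best-covering problem as $s\to\infty$; see \cite[Chapter 14]{BHS}.

The best-known exact solutions do not depend on the potential. Regular polygons are max-min optimal on the circle for every $s>0$, by Hardin, Kendall and Saff \cite{HKS} (see also \cite{ABE}). The regular simplex is max-min optimal for a wide class of potentials \cite{B1}. Borodachov \cite{B2} solved the min-max problem for the strongly sharp and the antipodal sharp codes. Boyvalenkov, Dragnev, Hardin, Saff and Stoyanova \cite{BDHSS1} added the $600$-cell to this list and derived bounds valid for whole classes of potentials. The extrema of $U_h$ have since been located for many exceptional codes \cite{BDHSS2,BBDHSS}. These works look for polarization counterparts of the universally optimal codes of Cohn and Kumar \cite{CK}.

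\begin{definition}
A code is \emph{universally optimal} for the max-min (respectively, min-max) problem if it is max-min (respectively, min-max) optimal for every $h$ that is absolutely monotone on $[-1,1]$, that is, $h^{(k)}\ge0$ for all $k\ge 0$.
\end{definition}

How far can the list of such codes extend in a given dimension? For energy on $\mathbb S^2$, the corresponding question is settled by Leech's classification \cite{Le} of the codes that are in equilibrium under every pair force; see \cite{Bal,CEKS} for higher dimensions. That approach does not apply to polarization, where the optimality conditions involve the unknown extremal points of $U_h$ and multipliers that vary with $h$. We know of no earlier bound on the size of a universally optimal code for polarization, even on $\mathbb S^2$.

\begin{theorem}\label{thmA}
For every $n\ge3$ there is $N_0(n)$ such that no code on $\Sp$ with at least $N_0(n)$ points is universally optimal for the min-max problem or for the max-min problem.
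\end{theorem}

The absolutely monotone potentials form an infinite-dimensional cone, so one might hope that a large code can at least remain optimal along the one-parameter Riesz family. This fails on every interval of non-integrable exponents, however short.

\begin{theorem}\label{thmB}
Let $n\ge3$ and $n-1<s_1<s_2<\infty$. There is $N_0(n,s_1,s_2)$ such that every code on $\Sp$ with at least $N_0(n,s_1,s_2)$ points is max-min optimal for $h_s$ for only finitely many $s\in[s_1,s_2]$.
\end{theorem}

In particular, for $n\ge 3$ only finitely many cardinalities admit a code that is max-min optimal for all Riesz potentials. Both theorems are false for $n=2$, because of the regular polygons.

The two proofs have the same plan. First, optimality forces the extremal points of $U_h(\cdot,C)$ to be as finely distributed as $C$ itself. Second, for a generic potential all extremal points have the same multiset of distances to $C$. This is a convexity argument in Theorem~\ref{thmA} and a transcendence argument in Theorem~\ref{thmB}. Third, for a large code these two properties are incompatible with the topology of the sphere (Theorem~\ref{flat}).

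The closest relatives of the third step are Turing's theorem \cite{Tu} on finite approximations of Lie groups and its extensions to limits of finite homogeneous spaces \cite{BFT,Ge}. Those results require a transitive group. Theorem~\ref{flat} requires no symmetry, but it does assume a bound on the cardinality. Its proof combines the classical developing map with the relation between quadrics and rigidity of bipartite frameworks, which goes back to Bolker and Roth \cite{BR}.

The thresholds $N_0$ come from a compactness argument and are not explicit. We do not classify the universally optimal codes below them, and we do not treat Riesz exponents $s\le n-1$.

Section~\ref{prelim} collects the tools and Section~\ref{geom} proves the geometric obstruction. Theorem~\ref{thmA} is proved in Section~\ref{absmon} and Theorem~\ref{thmB} in Section~\ref{riesz}. Section~\ref{proj} treats projective spaces and distance-invariant designs.

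\section{Preliminaries}\label{prelim}

\subsection{Distance distributions}
Let $M$ be a compact connected Riemannian manifold of dimension $d$. The main case is $M=\Sp$, where $d=n-1$. We write $\dist$ for geodesic distance and $B(a,r)$ for closed balls. A set is \emph{$\delta$-dense} if it meets every ball of radius $\delta$. The \emph{covering radius} $\rho(C)$ is the least $\delta$ for which $C$ is $\delta$-dense. The letters $c$ and $K$ denote positive constants that depend only on $M$ and may change from line to line.

\begin{definition}
Let $C\subset M$ be finite. The \emph{distance distribution} of a point $z$ is the multiset $\{\dist(z,y):y\in C\}$. A set $Z\subset M$ is \emph{$C$-uniform} if all its points have the same distance distribution.
\end{definition}

\begin{lemma}\label{count}
If $|C|=N$ and some $\delta$-dense set $Z$ is $C$-uniform, then $|C\cap B(a,r)|\le KNr^d$ for all $a\in M$ and $r\ge\delta$.
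\end{lemma}

\begin{proof}
The number $m=|C\cap B(z,2r)|$ is the same for all $z\in Z$. By density, $|C\cap B(a,r)|\le m\le|C\cap B(b,3r)|$ for all $a,b\in M$. Now average over $b$.
\end{proof}

\subsection{Polynomials and spherical designs}
Let $\Pi_k$ be the space of polynomials of degree at most $k$ on $\Sp$. Let $\Pi_k^0$ consist of those with mean zero for the normalized surface measure $\sigma$. A finite family of points is a \emph{$k$-design} if every $f\in\Pi_k^0$ sums to zero over it. Put $g_k(t):=(1+t)^k$. We use three known facts.

\begin{itemize}
\item[(P1)] The Gegenbauer coefficients of $g_k$ of degrees $0,\dots,k$ are positive, by Rodrigues' formula. By the Funk--Hecke formula, the operator $f\mapsto\int g_k(z\cdot{}\bullet)f(z)\,d\sigma(z)$ is therefore invertible on $\Pi_k^0$, and $C$ is a $k$-design if and only if $U_{g_k}(\cdot,C)$ is constant.
\item[(P2)] Differentiation along a Killing field preserves $\Pi_k$. Every $f\in\Pi_k$ satisfies Bernstein's inequality $\|\nabla f\|_\infty\le k\|f\|_\infty$.
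\item[(P3)] (Bondarenko, Radchenko and Viazovska \cite{BRV}.) There is $c>0$ such that a $\tau$-design with $N$ points, repetitions allowed, exists whenever $\tau\le cN^{1/d}$.
\end{itemize}

\subsection{The Fazekas--Levenshtein polynomial}
The next lemma is the usual proof of the covering bound of \cite{FL}, in the form we need.

\begin{lemma}\label{FL}
There is $K_1\ge1$ such that for all $k\ge1$ and $a\in\Sp$, some $q\in\Pi_k^0$ is positive at every $z$ with $\dist(z,a)\ge K_1/k$. Consequently every $k$-design is $(K_1/k)$-dense.
\end{lemma}

\begin{proof}
Let $j=\lfloor(k+1)/2\rfloor$, and let $t_j$ be the largest zero of the Gegenbauer polynomial $P_j$, whose orthogonality measure we normalize to a probability measure $\mu$. By \cite[Theorem 8.1.1]{Sz} we may choose $K_1$ so that $\arccos t_j<r:=K_1/k$. We may assume $r\le\pi$. Put $p(t)=P_j(t)/(t-t_j)$ and $\psi(t)=(t-\cos r)p(t)^2$. Then $\deg\psi\le k$, and orthogonality gives
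\[
\int\psi\,d\mu=(t_j-\cos r)\int p^2\,d\mu>0.
\]
Since $\psi\le0$ on $[-1,\cos r]$, we can take $q(z)=\int\psi\,d\mu-\psi(z\cdot a)$.
\end{proof}

\subsection{First variation}
Let $h$ be a polynomial or a Riesz potential. We write $Z_h(C)$ for the set of points where $U_h(\cdot,C)$ attains its minimum, in the max-min problem, or its maximum, in the min-max problem. For a family $v=(v_y)_{y\in C}$ of tangent vectors at the points of $C$, put
\[
\partial_vU_h(z):=\sum_{y\in C}h'(z\cdot y)\,z\cdot v_y .
\]

\begin{lemma}\label{var}
If $C$ is optimal for $h$, there is no $v$ with $\partial_vU_h>0$ everywhere on $Z_h(C)$.
\end{lemma}

\begin{proof}
Suppose there is one. In the max-min problem, move each $y$ with velocity $v_y$ for a short time. The potential increases on a neighborhood of the compact set $Z_h(C)$. Outside this neighborhood it stays above $\mathcal Q_h(C)$, by compactness. So $\mathcal Q_h$ increases. In the min-max problem use $-v$.
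\end{proof}

\subsection{Two results on analytic functions}
These are needed only in Section~\ref{riesz}.

\begin{itemize}
\item[(A1)] (Ax \cite[Theorem 3]{Ax}.) Let $f_1,\dots,f_m$, $m\ge1$, be analytic functions on an interval that are linearly independent over $\Q$ modulo constants. Then
$\trdeg_\Cx\Cx(f_1,\dots,f_m,e^{f_1},\dots,e^{f_m})\ge m+1$.
\item[(A2)] Let $\mathcal Z\subset\R\times\R^n$ be compact and subanalytic. There is a finite set $F\subset\R$ such that every $(s_0,z_0)\in\mathcal Z$ with $s_0\notin F$ lies on an analytic curve $s\mapsto(s,z(s))\in\mathcal Z$ defined near $s_0$.
\end{itemize}
Statement (A2) follows from analytic cell decomposition \cite{vdDM}: a cell lying over an open interval has an analytic section through each of its points.

\section{Dense sets with a single distance distribution}\label{geom}

\begin{theorem}\label{flat}
Let $M$ be a compact connected Riemannian manifold of dimension $d\ge2$ with finite fundamental group. For every $A>0$ there is $\delta_0>0$ with the following property. If $\delta<\delta_0$ and $C\subset M$ is a $\delta$-dense set with $|C|\le A\delta^{-d}$, then no $\delta$-dense subset of $M$ is $C$-uniform.
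\end{theorem}

A uniform set has only boundedly many short distances to $C$. We will replace each of these by its limit as $\delta\to0$, simultaneously all over $M$, and show that the new distances are exactly Euclidean. To glue the resulting local pictures we need a rigidity statement. A \emph{quadric} is the zero set of a nonzero polynomial of degree at most $2$.

\begin{lemma}\label{rigid}
Let $(p_i)$ and $(q_k)$ be finite families in $\R^d$, neither contained in a quadric. Suppose that $(p_i')$ and $(q_k')$ in $\R^d$ satisfy $|p_i'-q_k'|=|p_i-q_k|$ for all $i,k$. Then a unique isometry of $\R^d$ maps each $p_i$ to $p_i'$ and each $q_k$ to $q_k'$.
\end{lemma}

\begin{proof}
Taking differences of squared distances gives
\[
(p_i-p_0)\cdot(q_k-q_0)=(p_i'-p_0')\cdot(q_k'-q_0').
\]
Choose $d$ indices $k$ for which the $q_k-q_0$ form a basis. For these indices the left side is a matrix of rank $d$, so the $q_k'-q_0'$ also form a basis. Solving for $p_i'$ gives $p_i'=Tp_i+b$, with $T$ linear and $b$ fixed.

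For each $k$, the polynomial $|p-q_k|^2-|Tp+b-q_k'|^2$ in $p$ vanishes at every $p_i$, hence identically. Its quadratic part shows that $T$ is orthogonal. Setting $p=q_k$ gives $q_k'=Tq_k+b$. The isometry is unique because the $p_i$ span $\R^d$ affinely.
\end{proof}

\begin{proof}[Proof of Theorem \ref{flat}]
Fix $R_0=R_0(d)$ so large that no quadric comes within distance $3$ of every point of a ball of radius $R_0$ in $\R^d$. Such an $R_0$ exists by scaling and the equivalence of norms on the polynomials of degree at most $2$. Put $R=R_0+20$.

Suppose there are counterexamples $(C_j,Z_j)$ with $\delta_j\to0$. Replace $Z_j$ by a maximal $\delta_j$-separated subset, and divide the metric by $2\delta_j$. Then $C_j$ and $Z_j$ are $1$-dense. By Lemma~\ref{count} and the separation of $Z_j$, the number of points of $C_j\cup Z_j$ in a ball of radius $2R$ is bounded independently of $j$. On such balls, normal coordinates distort distances by $o(1)$ as $j\to\infty$, uniformly in the center.

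Since $Z_j$ is $C_j$-uniform, the distances at most $2R$ from points of $Z_j$ to points of $C_j$ take a bounded number of values \emph{in total}. After passing to a subsequence, these values are $r_1^j<\dots<r_m^j$, with $m$ fixed and $r_i^j\to\ell_i$. For $z\in Z_j$ and $y\in C_j$ define
\[
\ell(z,y):=\ell_i\quad\text{if }\dist(z,y)=r_i^j .
\]
From now on we use only this local information. For large $j$ it lifts to the universal cover of $M$, which is compact. So we may assume that $M$ is simply connected.

\smallskip
\emph{Step 1: exact Euclidean charts.} We claim that, for large $j$, each $a\in M$ has a map
$\varphi_a:(C_j\cup Z_j)\cap B(a,R)\to\R^d$ such that
\begin{itemize}
\item[(i)] $|\varphi_a(z)-\varphi_a(y)|=\ell(z,y)$ for all $z\in Z_j$ and $y\in C_j$ in its domain;
\item[(ii)] $\varphi_a$ differs by at most $1$ from a system of normal coordinates centered at $a$.
\end{itemize}
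Otherwise, along a subsequence, there are points $a_j$ with no such map. Number the points of $(C_j\cup Z_j)\cap B(a_j,R)$. After passing to a further subsequence, the following data are independent of $j$: the number of these points, their membership in $C_j$ and $Z_j$, and the index $i$ attached to each pair $(z,y)$. We may also assume that the normal coordinates of each point converge. Send each point to its limit position. This map satisfies (i), and it satisfies (ii) for large $j$, a contradiction.

Fix a large $j$ and drop it from the notation. By (ii) and $1$-density, for $0<r\le R-1$ we have:
\begin{equation}\label{dense}
\text{every point of $B(0,r)\subset\R^d$ is within $3$ of $\varphi_a\bigl(Z\cap B(a,r+1)\bigr)$.}
\end{equation}
The same holds with $C$ in place of $Z$.

\smallskip
\emph{Step 2: transition maps.} Let $W_a$ be the open ball of radius $5$ about $a$. If $W_a$ meets $W_b$, the common domain of $\varphi_a$ and $\varphi_b$ contains $(C\cup Z)\cap B(a,R-10)$. By \eqref{dense}, neither the $Z$-part nor the $C$-part of this set is mapped by $\varphi_a$ into a quadric. By (i) and Lemma~\ref{rigid}, there is a unique isometry $g_{ab}$ of $\R^d$ with $\varphi_a=g_{ab}\varphi_b$ on the common domain.

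If $W_a$, $W_b$ and $W_c$ have a common point, all three charts are defined on $Z\cap B(a,R-10)$. The image of this set spans $\R^d$ affinely, so $g_{ab}g_{bc}=g_{ac}$.

\smallskip
\emph{Step 3: developing.} The $g_{ab}$ are thus the transition functions of a covering space of $M$, whose fiber is the isometry group of $\R^d$ with the discrete topology. Since $M$ is simply connected, this covering has a section, which is constant over each connected set $W_a$. This gives isometries $\gamma_a$ with $\gamma_ag_{ab}=\gamma_b$. Hence $\gamma_a\varphi_a=\gamma_b\varphi_b$ on the common domain whenever $W_a$ meets $W_b$.

Define $\Phi:Z\to\R^d$ by $\Phi(z)=\gamma_z\varphi_z(z)$. Then $\Phi=\gamma_z\varphi_z$ on $Z\cap B(z,9)$. Choose $z$ in the finite set $Z$ to maximize the first coordinate of $\Phi$. By (ii), $\Phi(z)$ is within $1$ of $\gamma_z(0)$. By \eqref{dense} with $r=8$, some point of $\Phi(Z\cap B(z,9))$ has first coordinate exceeding that of $\gamma_z(0)$ by at least $5$. This contradicts the choice of $z$.
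\end{proof}

\begin{remark}
Some topological hypothesis is necessary. On the circle, or on a flat torus, one can take $Z=C$ to be a fine lattice.
\end{remark}

\section{Absolutely monotone potentials}\label{absmon}

Let $\mathcal H$ be the cone of finite nonnegative combinations of the potentials $g_k$, $k\ge1$. Its members are absolutely monotone, and they are the only potentials used in this section. We fix one of the two polarization problems and let $C$ be an $N$-point code that is optimal for every $h\in\mathcal H$. We assume that $N$ is large and put $\tau=\lfloor cN^{1/d}\rfloor$, with $c$ as in (P3).

\begin{lemma}\label{design}
The code $C$ is a $\tau$-design. In particular, $\rho(C)\le K_1/\tau$.
\end{lemma}

\begin{proof}
The mean $m$ of $U_{g_\tau}(\cdot,C')$ is the same for all $N$-point families $C'$. By (P1) and (P3), this potential is constant for some $C'$, and that family is a limit of $N$-point codes. Hence $\mathcal Q_{g_\tau}(C)\ge m$ in the max-min problem, and $\mathcal R_{g_\tau}(C)\le m$ in the min-max problem. In either case $U_{g_\tau}(\cdot,C)$ is constant. Now apply (P1) and Lemma~\ref{FL}.
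\end{proof}

The next lemma says that moving the code can produce any first-order change in a potential of low degree.

\begin{lemma}\label{onto}
If $k\rho(C)<1$, then for every $q\in\Pi_k^0$ there is a $v$ with $\partial_vU_{g_k}=q$.
\end{lemma}

\begin{proof}
The mean of $U_{g_k}$ does not depend on the positions of the points, so the linear map $v\mapsto\partial_vU_{g_k}$ takes values in $\Pi_k^0$. Suppose that $f\in\Pi_k^0$ is orthogonal to its range. Then
\[
G(y):=\int g_k(z\cdot y)f(z)\,d\sigma(z)
\]
has zero gradient at every point of $C$. Let $G'\in\Pi_k$ be the derivative of $G$ along a Killing field. It vanishes on $C$, so $\|G'\|_\infty\le k\rho(C)\|G'\|_\infty$ by (P2), and $G'=0$. Thus $G$ is constant, and $f=0$ by (P1).
\end{proof}

\begin{proposition}\label{denseA}
For every $h\in\mathcal H$, the set $Z_h(C)$ is $(4K_1^2/\tau)$-dense.
\end{proposition}

\begin{proof}
Let $k=\lfloor\tau/(2K_1)\rfloor$. Then $\tau/(4K_1)\le k\le\tau$ and $k\rho(C)<1$. Suppose that $Z_h(C)$ misses a ball of radius $K_1/k$. By Lemma~\ref{FL}, some $q\in\Pi_k^0$ is positive on $Z_h(C)$. Choose $v$ with $\partial_vU_{g_k}=q$.

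Consider $h+Lg_k\in\mathcal H$ for $L>0$. Since $C$ is a $k$-design, $U_{g_k}(\cdot,C)$ is constant, so $Z_{h+Lg_k}(C)=Z_h(C)$. For large $L$,
\[
\partial_vU_{h+Lg_k}=\partial_vU_h+Lq
\]
is positive on this compact set. This contradicts Lemma~\ref{var}.
\end{proof}

\begin{lemma}\label{generic}
For every code $C$ there is $h\in\mathcal H$ such that $Z_h(C)$ is $C$-uniform.
\end{lemma}

\begin{proof}
Let $N=|C|$, and put $h_\beta=\sum_{k=1}^N\beta_kg_k$ for $\beta\in(0,\infty)^N$. Then $U_{h_\beta}(z,C)=\beta\cdot p(z)$, where
\[
p_k(z)=\sum_{y\in C}(1+z\cdot y)^k,\qquad k=1,\dots,N.
\]
The extreme value of $\beta\cdot p(z)$ over $z$ is a concave or convex function of $\beta$, so it is differentiable at some $\beta$. There its gradient equals $p(z)$ for every $z\in Z_{h_\beta}(C)$. The first $N$ power sums determine a multiset of $N$ numbers, so all these $z$ have the same distance distribution.
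\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
Put $\delta=4K_1^2/\tau$. By Lemma~\ref{design}, $C$ is $\delta$-dense, and $N\le A\delta^{-d}$ with $A=A(n)$. By Proposition~\ref{denseA} and Lemma~\ref{generic}, some $\delta$-dense set is $C$-uniform. Since $\Sp$ is simply connected for $n\ge3$, Theorem~\ref{flat} gives $\delta\ge\delta_0$. This bounds $N$.
\end{proof}

\begin{remark}
The $600$-cell illustrates these necessary conditions. It is an $11$-design, and its potential attains its maximum at its $120$ vertices \cite[Theorem 5.1]{BDHSS1}, which all have the same distance distribution. In particular $N_0(4)>120$.
\end{remark}

\section{Riesz potentials}\label{riesz}

In this section we consider the max-min problem with $d<s_1\le s\le s_2$. Constants may depend on $n$, $s_1$ and $s_2$. We write $U_s(z)=\sum_{y\in C}|z-y|^{-s}$ and let $Z_s$ be the set of its minimizers. There are $N$-point codes with covering radius at most $KN^{-1/d}$, so an optimal $N$-point code satisfies
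\begin{equation}\label{lower}
\min U_s\ge cN^{s/d}.
\end{equation}

\subsection{The minima of an optimal code}

\begin{proposition}\label{denseB}
If $C$ is optimal for $h_s$, then $Z_s$ is $K\rho(C)$-dense.
\end{proposition}

\begin{proof}
Write $\rho=\rho(C)$. By Lemma~\ref{var} and separation of convex sets, there is a probability measure $\nu$ on $Z_s$ such that
\[
V(y):=\int|z-y|^{-s}\,d\nu(z)
\]
has zero gradient at every point of $C$.

Let $a\in\Sp$ and suppose that $r:=\dist(a,Z_s)\ge24\rho$. Put $W=\int|z-a|^{-s-2}d\nu(z)$. With $u=|z-y|$, the spherical Laplacian in $y$ satisfies
\[
\Delta u^{-s}=s\,u^{-s-2}\Bigl[(s+2-d)\Bigl(1-\frac{u^2}{4}\Bigr)+\frac{d\,u^2}{4}\Bigr]\ge2s\,u^{-s-2}.
\]
So the Hessian $H$ of $f:=V\circ\exp_a$ at the origin has $\|H\|\ge cW$. On the ball of radius $r/2$, the third derivatives of $f$ are bounded by $KW/r$.

Let $e$ be a unit vector with $|He|=\|H\|$. Since $C$ is $\rho$-dense, $\nabla f$ has zeros $w_\pm$ within $2\rho$ of the points $\pm10\rho e$. Taylor's formula for $\nabla f$ gives
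\[
16\rho\|H\|\le|H(w_+-w_-)|\le K\rho^2W/r .
\]
Therefore $r\le K\rho$.
\end{proof}

\begin{proposition}\label{notuniform}
If $N$ is large and $C$ is an $N$-point code that is optimal for $h_s$, then $Z_s$ is not $C$-uniform.
\end{proposition}

\begin{proof}
Suppose it is. By Proposition~\ref{denseB} and Lemma~\ref{count}, $|C\cap B(a,r)|\le KNr^d$ for all $r\ge\rho=\rho(C)$. Take a point $a$ at distance $\rho$ from $C$. Summing over dyadic annuli and using $s\ge s_1>d$, we get
\[
U_s(a)\le KN\rho^{d-s}.
\]
With \eqref{lower} this gives $(N\rho^d)^{1-s/d}\ge c$, so $N\rho^d\le K$. (This covering estimate is known for all optimal codes \cite{RSV}.) Theorem~\ref{flat}, with $\delta=K\rho$, now gives a contradiction for large $N$.
\end{proof}

\subsection{Critical values that agree on an interval}
It remains to prove a version of Lemma~\ref{generic} with only one parameter. The difficulty is that the minimizers move with $s$. Put
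\[
\lambda_s(z):=\sum_{y\in C}|z-y|^{-s-2}\,z\cdot y .
\]

\begin{proposition}\label{ties}
Suppose that every hyperplane through the origin misses at least two points of $C$. Let $z(s)$ and $\tilde z(s)$ be analytic curves in $\Sp\setminus C$, defined on an interval $I\subset(0,\infty)$. Suppose that for every $s\in I$ they are critical points of $U_s$ at which $\lambda_s\ne0$, and that
\[
U_s(z(s))=U_s(\tilde z(s)).
\]
Then $z(s)$ and $\tilde z(s)$ have the same distance distribution for every $s\in I$.
\end{proposition}

\begin{proof}
We work in the fraction field of the ring of complex-valued analytic functions on $I$. Put $\theta=s/2+1$, and for $y\in C$ put
\[
r_y=2-2z\cdot y,\qquad \tilde r_y=2-2\tilde z\cdot y .
\]
These positive functions generate a torsion-free multiplicative group $G$. If $G$ is trivial, there is nothing to prove. Otherwise choose a basis $e^{w_1},\dots,e^{w_m}$ of $G$, with $w_k$ real. The $w_k$ are linearly independent over $\Q$. Define
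\[
X_k=e^{-\theta w_k},\qquad Y_k=e^{-sw_k/2}=X_ke^{w_k}.
\]
For $r\in G$, the function $r^{-\theta}$ is a Laurent monomial in $X$, and $r^{-s/2}$ is the same monomial in $Y$. Distinct elements of $G$ give distinct monomials. By hypothesis,
\[
\sum_{y\in C}r_y^{-s/2}=\sum_{y\in C}\tilde r_y^{-s/2}.
\]
So it suffices to show that $Y_1,\dots,Y_m$ are algebraically independent over $\Cx$, for then the multisets $\{r_y\}$ and $\{\tilde r_y\}$ coincide.

Since $z$ is a critical point,
\begin{equation}\label{crit}
V:=\sum_{y\in C}r_y^{-\theta}\,y=\lambda z,\qquad\text{where }\lambda=\lambda_s(z)\ne0\text{ and }\lambda^2=V\cdot V .
\end{equation}
Hence the coordinates of $z$ are algebraic over $\Cx(X)$. The same holds for $\tilde z$, and therefore for each $e^{w_k}$.

\smallskip
\emph{Step 1: the $X_k$ are algebraically independent.} Let $\mathcal L$ be the space of pairs $(p,q)\in\Q^m\times\Q^m$ for which $(p+\theta q)\cdot w$ is constant, and let $j=\dim\mathcal L$. Modulo constants, the functions $w_k$ and $\theta w_k$ span a $\Q$-space of dimension $2m-j\ge1$. Their exponentials are algebraic over $\Cx(X)$, so (A1) gives
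\begin{equation}\label{ax}
\trdeg_\Cx\Cx(\theta,w,X)\ge2m-j+1 .
\end{equation}

We claim that the vectors $p+\theta q$ coming from a basis of $\mathcal L$ are linearly independent over $\Q(\theta)$, and hence over $\Cx(\theta)$. Otherwise there are $(p_i,q_i)\in\mathcal L$, not all zero, with
\[
\sum_{i\ge0}\theta^i(p_i+\theta q_i)=0 .
\]
Comparing coefficients gives $p_0=0$ and $p_{i+1}=-q_i$. The constants $c_i=(p_i+\theta q_i)\cdot w$ satisfy $\sum_ic_i\theta^i=0$, so they all vanish. Then $\theta q_0\cdot w=0$, so $q_0=0$ and $p_1=0$. By induction all the $p_i$ and $q_i$ vanish. This proves the claim.

Thus $w$ satisfies $j$ independent affine equations over $\Cx(\theta)$, and $\trdeg_\Cx\Cx(\theta,w)\le1+m-j$. With \eqref{ax} this gives $\trdeg_\Cx\Cx(X)=m$.

\smallskip
\emph{Step 2: the $Y_k$ are algebraically independent.} It is enough to show that the coordinates of $z$ and $\tilde z$ are algebraic over $\Cx(Y)$. Then so is each $X_k=Y_ke^{-w_k}$, and Step 1 applies.

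Suppose that some coordinate of $z$ is transcendental over $\Cx(Y)$; the case of $\tilde z$ is the same. By adjoining coordinates of $z$ one at a time, we find a field $F\supset\Cx(Y)$ such that $F(z)$ is a function field in one variable over $F$. Choose a place $\mathfrak p$ of $F(z)/F$ at which some coordinate of $z$ has a pole, and put $o_y=\ord_{\mathfrak p}r_y$.

Let $o<0$ be the least order of a coordinate of $z$. Let $\xi\ne0$ be the vector of coefficients of order $o$, with entries in the residue field. Then $o_y\ge o$, with equality exactly when $\xi\cdot y\ne0$. The real solutions of $\xi\cdot y=0$ form a proper subspace. So, by hypothesis, $o_y=o$ for at least two points $y\in C$.

The functions $r_y^{-s/2}$ lie in $F$. By \eqref{crit} and $z\cdot z=1$, we have the following identity between differentials of $F(z)/F$:
\[
\sum_{y\in C}r_y^{-s/2}\,\frac{dr_y}{r_y}=-2V\cdot dz=-2\lambda\,z\cdot dz=0 .
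\]
Taking the residue at $\mathfrak p$ gives $\sum_yo_yr_y^{-s/2}=0$. Put
\[
B=\sum_{y\in C}o_yr_y^{-\theta},\qquad V^*=\sum_{y\in C}o_yr_y^{-\theta}\,y .
\]
Since $r_y^{-s/2}=r_y^{-\theta}(2-2z\cdot y)$, the residue identity reads $B=z\cdot V^*$. By \eqref{crit},
\begin{equation}\label{laurent}
(V\cdot V)\,B^2=(V\cdot V^*)^2 .
\end{equation}
Both sides are Laurent polynomials in $X$. By Step 1, \eqref{laurent} remains true when the $X_k$ are replaced by arbitrary nonzero numbers.

The map $r_y\mapsto o_y$ defines a homomorphism on the group generated by the $r_y$. It extends to a homomorphism $\omega:G\to\Q$. Fix $s_0\in I$, and for real $T$ substitute $X_k(s_0)\exp(-T\omega(e^{w_k}))$ for $X_k$. This turns $r_y^{-\theta}$ into $b_ye^{-To_y}$, where $b_y>0$ is the value of $r_y^{-\theta}$ at $s_0$.

After the substitution, $V$ is a real exponential sum in $T$ that is nonzero at $T=0$. Hence it is nonzero for all large $T$. For such $T$, \eqref{laurent} and the Cauchy--Schwarz inequality give $|B|\le|V^*|$. Divide by $|o|e^{-To}$ and let $T\to+\infty$. We obtain
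\[
\sum_{y:\,o_y=o}b_y\le\Bigl|\sum_{y:\,o_y=o}b_y\,y\Bigr| .
\]
This is impossible, because the sum involves at least two distinct unit vectors.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
Let $N$ be large, and let $C$ be an $N$-point code that is optimal for some exponent $s\in[s_1,s_2]$. We first check the two nondegeneracy conditions in Proposition~\ref{ties}.

If all but at most one point of $C$ lay in a hyperplane through the origin, then $U_s\le N$ at one of its two poles. This contradicts \eqref{lower}. Next, for every exponent $s\in[s_1,s_2]$ for which $C$ is optimal, H\"older's inequality and \eqref{lower} give
\[
\lambda_s=U_{s+2}-\tfrac12U_s\ge U_s\Bigl(\bigl(U_s/N\bigr)^{2/s}-\tfrac12\Bigr)>0
\quad\text{on }Z_s .
\]

The set $\mathcal Z=\{(s,z):s_1\le s\le s_2,\ z\in Z_s\}$ is compact, and its points $z$ stay away from $C$. Since $U_s(z)$ is jointly analytic away from $C$, the set $\mathcal Z$ is subanalytic. Let $F$ be the finite set given by (A2).

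Suppose that $C$ is optimal for some $s_0\in[s_1,s_2]\setminus F$. Any two points of $Z_{s_0}$ lie on analytic curves of minimizers defined near $s_0$. These curves satisfy the hypotheses of Proposition~\ref{ties} on a small interval. So $Z_{s_0}$ is $C$-uniform, contrary to Proposition~\ref{notuniform}. Hence every exponent in $[s_1,s_2]$ for which $C$ is optimal belongs to $F$.
\end{proof}

\section{Projective spaces and distance-invariant designs}\label{proj}

Let $M$ be a compact connected two-point homogeneous space of dimension $d\ge2$. Thus $M$ is a sphere, a real, complex or quaternionic projective space, or the octonionic plane. Scale $M$ to have diameter $\pi$, and define potentials and polarization with $\cos\dist(x,y)$ in place of $x\cdot y$. Let $\Pi_k$ be the sum of the first $k+1$ eigenspaces of the Laplacian.

\begin{theorem}
Only finitely many $N$ admit an $N$-point code in $M$ that is universally optimal for the min-max problem or for the max-min problem.
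\end{theorem}

\begin{proof}
The fundamental group of $M$ is finite, so Theorem~\ref{flat} applies. It remains to check the tools used in Section~\ref{absmon}.

The zonal functions of $M$ are Jacobi polynomials in $\cos\dist$ (see \cite[Section 8]{CK}). So (P1) and Lemma~\ref{FL} hold with the same proofs. Isometries preserve $\Pi_k$, and Killing fields span every tangent space. Elements of $\Pi_k$ restrict to trigonometric polynomials of degree at most $k$ on geodesics. This gives (P2). For orientable $M$, (P3) is the theorem of Gariboldi and Gigante \cite{GG}. For real projective spaces it follows by projecting a spherical $2\tau$-design. Lemma~\ref{var} holds with $\partial_vU_h$ read as the derivative of the potential in the direction $v$. The arguments of Section~\ref{absmon} now apply without change.
\end{proof}

A code $C$ is \emph{distance invariant} if it is itself $C$-uniform. Designs with $O(\tau^d)$ points exist by (P3), but for large $\tau$ they cannot have this property.

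\begin{corollary}
For every $A>0$, there are only finitely many $\tau$ for which $M$ contains a distance-invariant $\tau$-design with at most $A\tau^d$ points.
\end{corollary}

\begin{proof}
By Lemma~\ref{FL}, a $\tau$-design is $(K_1/\tau)$-dense. Apply Theorem~\ref{flat} with $\delta=K_1/\tau$, taking the design itself as the uniform set.
\end{proof}

\end{document}
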